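\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\H{{\cal H}}
\def\T{{\cal T}}
\def\D{{\cal D}}
\def\Sg{\Sigma}
\def\<{\langle}
\def\>{\rangle}
\def\hb{\hfill\vrule height0.18cm width0.14cm}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Ordering of periods and multiplicity of closed characteristics\\
on compact convex hypersurfaces in $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it W. Wang, X. Hu and Y. Long proved that every compact convex hypersurface
in $\R^6$ carries at least three geometrically distinct closed characteristics.
We give a short proof of this theorem. Its only input from critical point theory
is the min-max theorem of I. Ekeland and H. Hofer of 1987, and the index estimates
it needs are proved from the definitions. We show that if there were at most two
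closed characteristics, four consecutive min-max values could not occur in
increasing order. No resonance identity, local homology, Morse inequalities or
symplectic normal forms are needed.}
\end{abstract}

{\bf Running head}: Three closed characteristics in $\R^6$

\section{Introduction and main result}

Let $\H(2n)$ be the set of $C^3$ hypersurfaces $\Sg\subset\R^{2n}$ which bound
a compact strictly convex region. As in \cite{LoZ} and \cite{WHL}, strict
convexity means that the second fundamental form is positive definite. We place
the origin inside $\Sg$ and write $j$ for the gauge function, so that $j$ is
positively homogeneous of degree one and $\Sg=j^{-1}(1)$. A {\it closed
characteristic} on $\Sg$ is a pair $(\tau,y)$ with $\tau>0$ and $y:\R\to\Sg$
satisfying
\begin{equation}\label{1.1}
\dot y=Jj'(y),\qquad y(\tau)=y(0),\qquad\text{where}\quad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
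\end{equation}
Here $j'(y)$ is the outward normal with $j'(y)\cdot y=1$. If the period $\tau$
is minimal, we call $(\tau,y)$ {\it prime}, and we write $y^m=(m\tau,y)$ for its
$m$-th iteration. Closed characteristics with different images are {\it
geometrically distinct}, and $^{\#}\T(\Sg)$ is the number of such images.

The classical multiplicity problem asks whether
\begin{equation}\label{1.2}
{}^{\#}\T(\Sg)\ge n,\qquad\forall\,\Sg\in\H(2n).
\end{equation}
One closed characteristic was found in 1978 by P. Rabinowitz \cite{Rab} and
A. Weinstein \cite{Wei}. For $n\ge2$ a second one was found in 1987--1988 by
I. Ekeland and L. Lassoued \cite{EkL}, I. Ekeland and H. Hofer \cite{EkH}, and
A. Szulkin \cite{Szu}. In 2002, Y. Long and C. Zhu \cite{LoZ} obtained the lower
bound $[n/2]+1$. The case $n=3$ of (\ref{1.2}) was settled in 2007 by W. Wang,
X. Hu and Y. Long \cite{WHL}. Our purpose is to give a simpler proof of their
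theorem.

\head{Theorem 1.1.} {\it Every $\Sg\in\H(6)$ carries at least three
geometrically distinct closed characteristics.}

\medskip
The proof in \cite{WHL} constructs critical modules for degenerate closed
characteristics and derives a resonance identity from the equivariant Morse
inequalities. Several later theorems contain the case $n=3$. Using the same
critical modules, W. Wang obtained the bound $[(n+1)/2]+1$ in \cite{Wan1} and
settled $n=4$ in \cite{Wan2}. The former bound was extended to dynamically convex
hypersurfaces by H. Duan and H. Liu \cite{DuL} and by V. Ginzburg and B. G\"urel
\cite{GiG}. In 2024, E. \c{C}ineli, V. Ginzburg and B. G\"urel \cite{CGG} proved
the bound $n$ for smooth dynamically convex hypersurfaces in every dimension, by
means of filtered symplectic homology and the Smith inequality. As far as we know,
every earlier proof of Theorem 1.1 studies the local homology of degenerate orbits
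and its behavior under iteration. The proof below needs only their indices and
periods. It does not reprove the resonance identity or the stability theorem in
$\R^4$ of \cite{WHL}.

The argument is divided as follows.

$\<1\>$ In Section 2 we recall the Ekeland--Hofer theorem. When $^{\#}\T(\Sg)$ is
finite, it attaches to every even $q\ge0$ an iterated closed characteristic $w_q$
whose index interval contains $q$. The period of $w_q$ increases strictly with $q$.

$\<2\>$ In Section 3 we estimate the index intervals near a suitable large even
integer $d$. These estimates are not new in substance. They are a special case of
the common index jump theorem of \cite{LoZ}, combined with the bound on splitting
numbers given there. We derive them directly from the iteration formula of
R. Bott \cite{Bot} and I. Ekeland \cite{Eke1}.

$\<3\>$ In Section 4 we prove Theorem 1.1.

The idea of the last step is the following. Suppose that $^{\#}\T(\Sg)\le2$. The
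method of \cite{LoZ} examines $w_{d-6}$, $w_{d-4}$ and $w_{d-2}$. It fails only if
one orbit is totally degenerate with mean index $4$, and this is the orbit which is
excluded in Section 6 of \cite{WHL} by the resonance identity. We examine one more
term, $w_{d-8}$. It must belong to the other orbit, and a count then shows that its
period is too large for it to precede $w_{d-6}$. This observation is the new point
of the paper. The count and the comparison of periods are elementary forms of two
relations from \cite{EkH}, namely $\sum 1/\hat i\ge1/2$ and the proportionality of
action and mean index. The order of the min-max values was also used in \cite{LoZ},
to find orbits with irrational mean index.

From now on $n=3$. We write $v\cdot v'=\sum v_kv'_k$, also for complex vectors, and
$\omega(v,v')=Jv\cdot v'$. The $\omega$-orthogonal complement of $V\subset\R^6$ is
$V^\omega$. The set of positive integers is $\N$. Eigenvalues are counted with
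multiplicity.

\section{A variational structure for closed characteristics}

Let $(\tau,y)$ be a prime closed characteristic on $\Sg\in\H(6)$. For
$\alpha\in(1,2]$ put $H_\alpha=j^\alpha/\alpha$. Then $\dot y=JH_\alpha'(y)$, and
the matrices
$$ A_\alpha(t)=H_\alpha''(y(t))=j''(y(t))+(\alpha-1)\,j'(y(t))\,j'(y(t))^T $$
are positive definite and non-decreasing in $\alpha$. Let $M_\alpha$ be the
time-$\tau$ map of the linear system $\dot z=JA_\alpha z$. It is symplectic. We
abbreviate $A=A_2$ and $M=M_2$.

Following \cite{Eke1} and \cite{Eke2}, on the space of
$u\in L^2([0,m\tau],\R^6)$ with mean value zero we consider the quadratic form
\begin{equation}\label{2.1}
Q_{\alpha,m}(u)=\int_0^{m\tau}\big(Ju\cdot\Pi u+A_\alpha^{-1}Ju\cdot Ju\big)\,dt,
\qquad \Pi u(t)=\int_0^tu(s)\,ds.
\end{equation}
It is a compact perturbation of a coercive form, so its index and nullity are
finite. A function $u$ lies in its kernel if and only if $\Pi u+A_\alpha^{-1}Ju$ is
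constant, that is, if and only if $u=\dot z$ for an $m\tau$-periodic solution of
$\dot z=JA_\alpha z$. Hence the nullity is $\dim\ker(M_\alpha^m-I)$, and a non-zero
element of the kernel vanishes nowhere.

\head{Definition 2.1.} {\it We denote by $i(y^m)$ and $\nu(y^m)$ the index and the
nullity of $Q_{2,m}$, and we set}
$$ i^+(y^m)=i(y^m)+\nu(y^m)-2. $$

Note that we take $\alpha=2$ in this definition, whereas \cite{LoZ} and \cite{WHL}
take $\alpha<2$. The following known facts (cf. Chapter I of \cite{Eke2}) include
the comparison between the two conventions.

\head{Lemma 2.2.} {\it (i) The plane $E={\rm span}\{y(0),\dot y(0)\}$ is
symplectic, $M$ is the identity on $E$, and $ME^\omega=E^\omega$.

(ii) For $1<\alpha<2$, the form $Q_{\alpha,m}$ has index $i(y^m)$ and nullity
$\nu(y^m)-1$.

(iii) For every $m\in\N$ we have $i(y^m)\le i^+(y^m)\le i(y^{m+1})-2$.}

\head{Proof.} (i) We have $\omega(y,\dot y)=y\cdot j'(y)=1$. Let $\phi_\alpha^t$ be
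the Hamiltonian flow of $H_\alpha$. Since $\phi_2^t$ commutes with positive
dilations, $My(0)=y(0)$. Since it is autonomous, $M\dot y(0)=\dot y(0)$. As $M$ is
symplectic, it preserves $E^\omega$.

(ii) The flows are related by $\phi_\alpha^t(x)=\phi_2^{\,j(x)^{\alpha-2}t}(x)$.
Differentiating in $x$ at $x=y(0)$, $t=m\tau$, we get
$$ M_\alpha^mv=M^mv+(\alpha-2)\,m\tau\,\big(j'(y(0))\cdot v\big)\,\dot y(0). $$
Here $j'(y(0))\cdot v=\omega(v,\dot y(0))$. So for $\alpha<2$ the map $M_\alpha^m$
agrees with $M^m$ on $E^\omega$ and is a non-trivial shear on $E$. This gives the
nullity.

The forms $Q_{\alpha,m}$ depend norm-continuously on $\alpha\in(1,2]$. Their
nullity is constant on $(1,2)$, and hence so is their index. This constant is at
most $i(y^m)$ because $Q_{\alpha,m}\ge Q_{2,m}$. It is at least $i(y^m)$ by lower
semicontinuity of the index at $\alpha=2$.

(iii) The first inequality holds because $\nu(y^m)\ge2$ by (i). For the second,
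take the sum of the negative space and the kernel of $Q_{2,m}$, and extend its
elements by zero to $[0,(m+1)\tau]$. This gives a space $V$ of dimension
$i^+(y^m)+2$ on which $Q_{2,m+1}\le0$. Its elements vanish on an interval, so $V$
meets the kernel of $Q_{2,m+1}$ only in $0$. Therefore the projection of $V$ to the
negative space of $Q_{2,m+1}$ is injective. \hb

\medskip
Now fix $\alpha\in(1,2)$, put $H=j^\alpha$, and let $H^*$ be its Fenchel transform.
The Clarke--Ekeland dual action functional is
$$ f(u)=\int_0^1\Big(\frac12Ju\cdot\Pi u+H^*(-Ju)\Big)dt, $$
defined for $u\in L^{\alpha/(\alpha-1)}([0,1],\R^6)$ with mean value zero. Its
non-zero critical points are the derivatives $u=\dot z$ of the non-constant
$1$-periodic solutions of $\dot z=JH'(z)$. The Ekeland index $i^E(u)$ and nullity
$\nu^E(u)$ are those of the form
$\int_0^1(Jv\cdot\Pi v+H''(z)^{-1}Jv\cdot Jv)\,dt$ on $L^2$ functions with mean
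value zero. We quote the following classical result.

\head{Theorem 2.3.} (Ekeland--Hofer \cite{EkH}; Proposition V.3.3 and Theorem V.3.4
of \cite{Eke2}; restated in Theorems 1.5 and 1.6 of \cite{LoZ}.) {\it If
$^{\#}\T(\Sg)<\infty$, then $f$ has critical points $u_1,u_2,\ldots$ such that
$f(u_1)<f(u_2)<\cdots<0$ and}
$$ i^E(u_k)\le2k-2\le i^E(u_k)+\nu^E(u_k)-1,\qquad\forall\,k\in\N. $$

\head{Corollary 2.4.} {\it If $^{\#}\T(\Sg)<\infty$, then there are iterations
$w_0,w_2,w_4,\ldots$ of prime closed characteristics whose periods are strictly
increasing and which satisfy}
\begin{equation}\label{2.2}
i(w_q)\le q\le i^+(w_q),\qquad q=0,2,4,\ldots.
\end{equation}

\head{Proof.} Write $u_k=\dot z$. Then $z(t)=\rho\,y(m\tau t)$, where $(\tau,y)$ is
prime, $m\in\N$ and $\alpha\rho^{\alpha-2}=m\tau$. Set $w_{2k-2}=y^m$. Euler's
identity gives $J\dot z\cdot z=-\alpha H(z)$ and $H^*(H'(z))=(\alpha-1)H(z)$. Hence
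$f(u_k)=-(1-\alpha/2)\rho^\alpha$, which is a strictly increasing function of the
period $m\tau$. Moreover $H''(z(t))=m\tau A_\alpha(m\tau t)$. Rescaling time, we see
that $i^E(u_k)$ and $\nu^E(u_k)$ are the index and nullity of $Q_{\alpha,m}$. Now
(\ref{2.2}) follows from Lemma 2.2 (ii). \hb

\section{Indices of iterated closed characteristics}

\subsection{The Bott formula}

Fix a prime closed characteristic $(\tau,y)$ and let $L=-A^{-1}J\frac{d}{dt}$. Thus
$Lz=\lambda z$ means $\dot z=\lambda JAz$. For $\theta\in\R$, let $L_\theta$ be the
operator $L$ acting on the $\C^6$-valued $H^1_{\rm loc}$ functions with
$$ z(t+\tau)=e^{2\pi\sqrt{-1}\,\theta}z(t). $$
It is self-adjoint with compact resolvent for the inner product
$\<z,\zeta\>=\int_0^\tau Az\cdot\bar\zeta\,dt$. Let $a(\theta)$ and $b(\theta)$ be
the numbers of its eigenvalues in $(0,1)$ and in $(0,1]$ respectively.

List the $\theta\in[0,1]$ for which $e^{2\pi\sqrt{-1}\,\theta}$ is an eigenvalue of
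$M$ as
$$ 0=\theta_0<\theta_1<\cdots<\theta_s=1. $$
Put $K=\ker(M-I)\subset\R^6$, and let $2r$ be the rank of $\omega|_K$.

\head{Lemma 3.1.} {\it (i) For every $m\in\N$,
\begin{equation}\label{3.1}
i(y^m)=\sum_{k=0}^{m-1}a(k/m),\qquad i^+(y^m)=\sum_{k=0}^{m-1}b(k/m)-2.
\end{equation}

(ii) On each interval $(\theta_{p-1},\theta_p)$, the functions $a$ and $b$ are
equal to one and the same constant $a_p$.

(iii) Both $a_1$ and $a_s$ are at least $i(y)+3+r$.}

\head{Proof.} (i) For an $m\tau$-periodic function $z$ we have
$$ Q_{2,m}(\dot z)=\int_0^{m\tau}\big(ALz\cdot Lz-ALz\cdot z\big)\,dt. $$
Complexify and expand $z$ in $m\tau$-periodic eigenfunctions of $L$. The form
becomes diagonal with entries $\lambda^2-\lambda$. The eigenvalue $\lambda=0$
belongs to the constants, which disappear on passing to $\dot z$. So $i(y^m)$ counts
the eigenvalues in $(0,1)$, and $\nu(y^m)$ is the multiplicity of the eigenvalue
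$1$. Translation by $\tau$ commutes with $L$ and splits the $m\tau$-periodic
functions into the domains of the operators $L_{k/m}$, $0\le k<m$. This proves
(\ref{3.1}).

(ii) Multiplication by $e^{2\pi\sqrt{-1}\,\theta t/\tau}$ makes $L_\theta$ unitarily
equivalent to $L_0+\theta B$, where $B=-(2\pi\sqrt{-1}/\tau)A^{-1}J$ is bounded and
self-adjoint. Hence the eigenvalues move continuously with $\theta$. The number $0$
is an eigenvalue only for $\theta\in\Z$. The number $1$ is an eigenvalue only when
$e^{2\pi\sqrt{-1}\,\theta}$ is an eigenvalue of $M$. This proves (ii).

(iii) We use M. Krein's first order argument. By the perturbation theory of
self-adjoint operators (Chapters II and VII of \cite{Kat}), the eigenvalues of
$L_0+\theta B$ which issue from an eigenvalue $\lambda$ of $L_0$ are
$\lambda+\theta\beta+o(\theta)$. Here $\beta$ runs over the eigenvalues of the
Hermitian form $\<Bz,z\>$ on $\ker(L_0-\lambda)$. If $\dot z=\lambda JAz$, then
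$Jz\cdot\bar z$ does not depend on $t$, and so
$$ \<Bz,z\>=-2\pi\sqrt{-1}\,Jz(0)\cdot\overline{z(0)}. $$
On the complexification of a real subspace on which $\omega$ has rank $2h$, the
right hand side has $h$ positive and $h$ negative squares. The initial values $z(0)$
fill $\C^6$ when $\lambda=0$, and they fill $K\otimes\C$ when $\lambda=1$.

Consequently, for small $\theta\ne0$ of either sign, three eigenvalues enter $(0,1)$
from $0$ and at least $r$ enter it from $1$. The $a(0)=i(y)$ eigenvalues which were
already in $(0,1)$ stay there. Since $a$ has period $1$, this proves (iii). \hb

\medskip
By Lemma 3.1, the mean index $\hat i(y)=\lim_{m\to\infty}i(y^m)/m$ satisfies
\begin{equation}\label{3.2}
\hat i(y)=\sum_{p=1}^sa_p(\theta_p-\theta_{p-1})>0.
\end{equation}

\subsection{A common index jump}

\head{Proposition 3.2.} {\it Suppose $^{\#}\T(\Sg)<\infty$. There is an infinite set
$\D$ of even integers $d\ge8$ with the following property. For each prime closed
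characteristic $y$ and each $d\in\D$ there is an integer $m=m(y,d)\ge3$ such that

(i) $m-d/\hat i(y)\to0$ as $d\to\infty$ in $\D$;

(ii) $i(y^k)\ge d$ for all $k\ge m+1$;

(iii) $i^+(y^{m-1})\le d-6$, and equality implies $d=4m$;

(iv) $i^+(y^k)\le d-9$ for all $k\le m-2$.}

\head{Proof.} {\bf Step 1.} {\it Choice of $d$ and $m$.} There are finitely many
numbers $\theta_p/\hat i(y)$ in total. By Dirichlet's theorem on simultaneous
approximation, there is a sequence of even integers $d\to\infty$ along which the
distances from all the numbers $d\theta_p/\hat i(y)$ to $\Z$ tend to $0$.

Fix $y$. Let $l_p$ be the integer nearest to $d\theta_p/\hat i(y)$, so that $l_0=0$,
and put $m=l_s$. Then (i) holds, and $m\theta_p-l_p\to0$. By (\ref{3.2}), the
integer $\sum_pa_p(l_p-l_{p-1})-d$ also tends to $0$. After discarding finitely many
$d$, we therefore have $d\ge8$ and, for every $y$, $m\ge3$ and
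\begin{gather}
d=\sum_{p=1}^sa_p(l_p-l_{p-1}),\label{3.3}\\
l_p-1<(m-1)\theta_p<l_p<(m+1)\theta_p<l_p+1\qquad\text{for }0<p<s.\label{3.4}
\end{gather}

{\bf Step 2.} {\it The iterations $y^{m+1}$ and $y^{m-1}$.} By (\ref{3.4}), no point
$k/(m\pm1)$ equals a $\theta_p$ with $0<p<s$. The number of $k\ge1$ with
$k/(m+1)<\theta_p$ is $l_p$, for $0\le p\le s$. So (\ref{3.1}) and (\ref{3.3}) give
$$ i(y^{m+1})=i(y)+d\ge d. $$
Together with Lemma 2.2 (iii), this proves (ii).

The number of $k\ge1$ with $k/(m-1)<\theta_p$ is $l_0$ for $p=0$, is $l_p-1$ for
$0<p<s$, and is $l_s-2$ for $p=s$. Compared with the previous count, one point is
lost in the first interval and one in the last; if $s=1$, the only interval loses
two. Since $b(0)=i(y)+\nu(y)$, Lemma 3.1 gives
\begin{equation}\label{3.5}
i^+(y^{m-1})=d+i(y)+\nu(y)-2-a_1-a_s\le d-8-i(y)+\big(\nu(y)-2r\big).
\end{equation}
By Lemma 2.2 (i) we have $K=E\oplus K'$ with $K'=K\cap E^\omega$. The number
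$\nu(y)-2r$ is the dimension of the radical $K\cap K^\omega$, which is an isotropic
subspace of the four-dimensional symplectic space $E^\omega$. Thus
$\nu(y)-2r\le2$, and $i^+(y^{m-1})\le d-6$.

If this inequality is strict, then (iii) holds, and (iv) follows from
Lemma 2.2 (iii).

{\bf Step 3.} {\it The case of equality.} Suppose $i^+(y^{m-1})=d-6$. Then by
(\ref{3.5}) we have $i(y)=0$ and $a_1=3+r$, and the radical is a Lagrangian plane of
$E^\omega$. The space $K'$ contains this plane and is $\omega$-orthogonal to it, so
the two coincide. Hence $r=1$ and $\nu(y)=4$. Since $M$ is symplectic,
$$ {\rm im}(M-I)=K^\omega=K'\subset\ker(M-I). $$
So $1$ is the only eigenvalue of $M$. Therefore $s=1$ and $a_1=4$, and (\ref{3.3})
reads $d=4m$. This proves (iii). Finally, (\ref{3.1}) gives
$i^+(y^k)=4+4(k-1)-2=4k-2$, which is at most $d-10$ for $k\le m-2$. This proves
(iv). \hb

\section{Proof of Theorem 1.1}

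Suppose that $^{\#}\T(\Sg)\le2$. Take the sequence $w_q$ of Corollary 2.4, and let
$d\in\D$.

By (\ref{2.2}) and Proposition 3.2 (ii) and (iv), each of
$$ w_{d-8},\quad w_{d-6},\quad w_{d-4},\quad w_{d-2} $$
is of the form $y^{m-1}$ or $y^m$, with $y$ prime and $m=m(y,d)$. These four have
different periods. So there are exactly two prime closed characteristics
$(\tau_1,y_1)$ and $(\tau_2,y_2)$, and the four terms are, in some order,
$$ y_1^{m_1-1},\quad y_1^{m_1},\quad y_2^{m_2-1},\quad y_2^{m_2}, $$
where $m_1=m(y_1,d)$ and $m_2=m(y_2,d)$. By Proposition 3.2 (iii), neither
$y_1^{m_1-1}$ nor $y_2^{m_2-1}$ can be $w_{d-4}$ or $w_{d-2}$. After passing to an
infinite subset of $\D$ and exchanging the labels if necessary, we have
$$ w_{d-8}=y_2^{m_2-1},\qquad w_{d-6}=y_1^{m_1-1},\qquad
y_2^{m_2}\in\{w_{d-4},w_{d-2}\} $$
for all $d\in\D$. The order of the periods now gives
\begin{equation}\label{4.1}
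(m_2-1)\tau_2<(m_1-1)\tau_1<m_2\tau_2.
\end{equation}

Since $w_{d-6}=y_1^{m_1-1}$, equality holds in Proposition 3.2 (iii) for $y_1$.
Hence $m_1=d/4$. The $d/2$ distinct iterations $w_0,w_2,\ldots,w_{d-2}$ all have
index less than $d$, so Proposition 3.2 (ii) gives $m_1+m_2\ge d/2$. Thus
$m_2\ge m_1$, and the first inequality in (\ref{4.1}) shows that $\tau_2<\tau_1$. We
can therefore rewrite (\ref{4.1}) as
\begin{equation}\label{4.2}
0<\tau_1-\tau_2<m_1\tau_1-m_2\tau_2<\tau_1,\qquad\forall\,d\in\D.
\end{equation}

On the other hand, Proposition 3.2 (i) yields
$$ m_1\tau_1-m_2\tau_2
=d\left(\frac{\tau_1}{\hat i(y_1)}-\frac{\tau_2}{\hat i(y_2)}\right)+o(1)
\qquad\text{as }d\to\infty\text{ in }\D. $$
The right hand side either tends to $0$ or is unbounded. Both alternatives
contradict (\ref{4.2}). Hence $^{\#}\T(\Sg)\ge3$. \hb

\end{document}
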